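\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[textwidth=165mm,textheight=235mm]{geometry}
\numberwithin{equation}{section}

\newtheorem*{theoremO}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Tg}{\mathbb{T}\mathfrak{g}}
\newcommand{\CG}{\mathrm{C}_\bullet(G)}
\newcommand{\D}{\mathscr{D}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sgn}{sgn}
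\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\Mod}{\mathbf{Mod}}

\begin{document}

\title{Singular chains on Lie groups and the Cartan relations:\\ a proof by Riemann sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Arias Abad identifies the sufficiently smooth modules over the singular chains of a simply connected Lie group with the representations of the DG Lie algebra of Cartan relations. We give a short, self-contained proof. A small cube acts to leading order like a product of paths, so a Riemann sum recovers a module from its derivative. No description of the image of the de Rham map is needed, and one of the axioms on modules turns out to be redundant. The same sum gives the tensor product for which the equivalence is monoidal. This corrects the original formulation, whose tensor product does not preserve the category.
\end{abstract}

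\tableofcontents

\section{Introduction}

The smooth singular chains on a Lie group $G$ form a DG algebra $\CG$. On a module over this algebra, points of $G$ act by operators of degree $0$, paths by operators of degree $-1$, and so on. Differentiating the action of points and paths produces operators $L_x$ and $i_x$, indexed by the Lie algebra $\g$, which obey the Cartan relations. They therefore represent the DG Lie algebra $\Tg$ defined by those relations. Arias Abad \cite{AA} introduced a category $\Mod(\CG)$ of sufficiently smooth modules for which this process can be reversed. The purpose of this paper is to give a simpler proof of that result.

\begin{theoremO}
If $G$ is simply connected, then differentiation and integration,
\[
\D\colon \Mod(\CG)\to\Rep(\Tg),\qquad \I\colon\Rep(\Tg)\to\Mod(\CG),
\]
are mutually inverse functors, natural in $G$. They are strict symmetric monoidal for the usual tensor product of representations and the tensor product $\boxtimes$ of modules.
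\end{theoremO}

The last sentence needs a comment. In \cite{AA}, two modules are tensored by means of the Alexander--Whitney coproduct. The resulting module $V\otimes V'$ does not lie in $\Mod(\CG)$ unless a factor is trivial (Example \ref{counter}), so the monoidal assertion cannot be read literally. We prove the identity $\D(V\otimes V')=\D V\otimes\D V'$ on which that assertion rests, and we define $V\boxtimes V'$ as the limit of $V\otimes V'$ under subdivision. This is the only object of $\Mod(\CG)$ with the same derivative as $V\otimes V'$.

The proof rests on one observation. In the algebra $\CG$, a product of $k$ paths is a $k$-cube, and every smooth cube agrees to first order, at a corner, with such a product. Identities can therefore be checked on points and paths and then extended to all simplices.

\subsection*{Relationship with earlier work}

The only previous proof we know is the one in \cite{AA}; the sequel \cite{AQ} quotes the result. That proof first shows that a module is given by a differential form, by adapting a theorem of Kock \cite[\S3.4]{Kock} from synthetic geometry. It then develops a calculus of ``representation forms'', computes their exterior derivatives in every degree, and classifies them. Here Kock's theorem and the classification are both replaced by one Riemann sum (Proposition \ref{riemann}). The computation of exterior derivatives is replaced by the Leibniz rule and an integral in one variable. The subdivision and alternation axiom of \cite{AA} is never used as a hypothesis.

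The two functors are those of \cite{AA}. Our checks of the Cartan relations and of multiplicativity are condensed versions of the ones given there. The idea of recovering a form from a functional on small cubes underlies Kock's theorem, and appears for paths and surfaces in the work of Schreiber and Waldorf \cite{SW}. Lackman \cite{L1,L2} uses Taylor expansions to show that Riemann sums of smooth cochains on the pair groupoid converge to integrals. The convergence of cup products to wedge products under subdivision goes back to Kervaire \cite{Ker}. Cheeger and Simons \cite{CS} exploit the fact that the homotopy between a chain and its subdivision has no volume. We borrow these ideas but rely on none of these results.

The contents are arranged as follows.
\begin{itemize}
\item \S\ref{prelim} recalls the two categories and estimates the action of a small simplex.
\item \S\ref{equiv} constructs $\D$ and $\I$, shows that they are inverse (Theorem \ref{main}), and treats tensor products (Theorem \ref{monoidal}).
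\item Appendix \ref{app} shows that subdividing a simplex does not change its action.
\end{itemize}

\section{Conventions and preliminaries}\label{prelim}

We adopt the following notation.
\begin{itemize}
\item Scalars are real. The letter $V$ denotes a finite dimensional cochain complex with differential $\delta$. Commutators and tensor products of operators obey the Koszul sign rule, and $k$-chains have degree $-k$.
\item The simplex $\Delta_k=\{1\ge t_1\ge\dots\ge t_k\ge0\}$ lies in the cube $I^k=[0,1]^k$. Its $j$-th vertex has $j$ ones followed by zeros. A map on $\Delta_k$ or $I^k$ is smooth if it extends smoothly to a neighbourhood.
\item For a permutation $\chi\in\mathfrak S_k$, we put $\chi_*(t)=(t_{\chi(1)},\dots,t_{\chi(k)})$.
\item The left translate of $x\in\g$ to $g\in G$ is written $gx$.
\end{itemize}

\subsection{The DG Lie algebra $\Tg$}

A representation of $\Tg$ on $V$ consists of operators $L_x$ of degree $0$ and $i_x$ of degree $-1$, linear in $x\in\g$, such that
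\begin{equation}\label{cartan}
[\delta,L_x]=0,\quad [\delta,i_x]=L_x,\quad [L_x,L_y]=L_{[x,y]},\quad [L_x,i_y]=i_{[x,y]},\quad [i_x,i_y]=0.
\end{equation}
Morphisms in $\Rep(\Tg)$ are the chain maps that commute with these operators. On a tensor product the operators are $L_x\otimes1+1\otimes L'_x$ and $i_x\otimes1+1\otimes i'_x$.

\subsection{Products and subdivisions of chains}

The product and coproduct of $\CG$ are given, on an $r$-simplex $\sigma$ and an $s$-simplex $\nu$, by
\[
\sigma\nu=\sum_{(r,s)\text{-shuffles }\chi}\sgn(\chi)\,\mu\circ(\sigma\times\nu)\circ\chi_*,
\qquad
\Delta\sigma=\sum_{j=0}^r\sigma|_{[0,\dots,j]}\otimes\sigma|_{[j,\dots,r]}.
\]
Here $\mu$ is the multiplication of $G$, and the restrictions are to the faces with the indicated vertices. The shuffles triangulate $\Delta_r\times\Delta_s$, and their signs record the orientations. It is classical that these operations make $\CG$ a DG bialgebra \cite[\S17]{EM}. Hence two DG modules $\rho,\rho'$ have a tensor product, which we denote by $\rho\otimes\rho'$, obtained by applying $\rho$ and $\rho'$ to the two factors of $\Delta\sigma$.

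A smooth cube $\theta\colon I^k\to G$ determines the chain $\square(\theta)=\sum_{\chi\in\mathfrak S_k}\sgn(\chi)\,\theta\circ\chi_*$. For $x\in\g$, let $\sigma[x]$ be the path $t\mapsto\exp(tx)$. Iterating the shuffle formula gives
\begin{equation}\label{cube}
\sigma[x_1]\cdots\sigma[x_k]=\square\bigl(t\mapsto\exp(t_1x_1)\cdots\exp(t_kx_k)\bigr).
\end{equation}

For $N\geq1$, the hyperplanes $t_j\in\frac1N\ZZ$ and $t_j-t_l\in\frac1N\ZZ$ cut $\RR^k$ into the affine simplices
\[
a_{p,\chi}(t)=p+\tfrac1N\chi_*(t),\qquad p\in\tfrac1N\ZZ^k,\quad\chi\in\mathfrak S_k.
\]
The facets of $\Delta_k$ lie in such hyperplanes, so $\Delta_k$ is a union of $N^k$ of these simplices. Summing over them, we define
\[
S_N\sigma=\sum\sgn(\chi)\,\sigma\circ a_{p,\chi}.
\]
This is the edgewise subdivision of Freudenthal \cite{Fr}; see also \cite{EG}.

\subsection{Smooth modules}

A $k$-simplex is \emph{thin} if its differential has rank less than $k$ everywhere. This holds, for instance, if it factors through a manifold or simplex of smaller dimension.

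\begin{definition}[\cite{AA}]\label{mod}
The category $\Mod(\CG)$ consists of the unital DG algebra maps $\rho\colon\CG\to\End(V)$ satisfying the conditions below. Its morphisms are the equivariant chain maps.
\begin{enumerate}
\item[(a)] $V$ is finite dimensional.
\item[(b)] Thin simplices act by zero.
\item[(c)] For every smooth family $M\times\Delta_k\to G$, the induced map $M\to\End(V)$ is smooth.
\item[(d)] For every smooth cube $\theta$, one has $\rho(\square(\theta\circ\chi_*))=\sgn(\chi)\rho(\square(\theta))$ for all $\chi$. Moreover, $\rho(\square(\theta))=\sum_a\pm\rho(\theta\circ a)$, where $a$ runs over the $k$-simplices of any affine triangulation of $I^k$, signed by orientation.
\end{enumerate}
\end{definition}

The following consequence of (b) has the advantage of surviving tensor products.

\begin{definition}
A DG module satisfying (a) and (c) is \emph{tame} if, for every $k$ and every smooth family $\alpha_\eps\colon\Delta_k\to\g$ defined for $\eps$ near $0$,
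\begin{equation}\label{tame}
\rho\bigl(\exp(\eps\alpha_\eps)\bigr)=\eps^k\,\ell(\alpha_0)+O(\eps^{k+1}),
\end{equation}
where $\ell(\alpha_0)\in\End(V)$ depends only on $\alpha_0$.
\end{definition}

\begin{lemma}\label{small}
A DG module satisfying \textup{(a)}, \textup{(b)} and \textup{(c)} is tame.
\end{lemma}

\begin{proof}
Write $\alpha_\eps=\sum_j\alpha_\eps^je_j$ in a basis $e_1,\dots,e_n$ of $\g$, and consider the smooth function
\[
H(s_1,\dots,s_n,\eps)=\rho\Bigl(\exp\sum_j s_j\alpha^j_\eps e_j\Bigr).
\]
If fewer than $k$ of the $s_j$ are nonzero, the simplex factors through a subspace of $\g$ of dimension less than $k$, and $H=0$ by (b). So every monomial in the Taylor series of $H$ at the origin involves at least $k$ of the variables $s_j$. The Taylor polynomial of order $k$ is therefore a homogeneous polynomial $P(s)$ of degree $k$ in which $\eps$ does not occur. It can be read off from $H(s,0)$, so it depends only on $\alpha_0$. Setting every $s_j$ equal to $\eps$ gives \eqref{tame} with $\ell(\alpha_0)=P(1,\dots,1)$.
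\end{proof}

\section{The equivalence between modules and representations}\label{equiv}

From now on $G$ is simply connected.

\subsection{Differentiation}

Let $\rho$ be tame. Define $x\mapsto L_x$ and $x\mapsto i_x$ to be the derivatives at $0$ of the smooth maps $x\mapsto\rho(\exp x)$ and $x\mapsto\rho(\sigma[x])$. They are linear, and \eqref{tame} gives
\begin{equation}\label{path}
\rho(\sigma[\eps x])=\eps\, i_x+O(\eps^2).
\end{equation}

\begin{theorem}\label{dif}
The operators $L_x,i_x$ form a representation $\D\rho$ of $\Tg$. This defines a functor $\D$ on tame modules, and in particular on $\Mod(\CG)$, which leaves complexes and linear maps unchanged.
\end{theorem}

\begin{proof}
The map $g\mapsto\rho(g)$ is a smooth representation of $G$ by chain maps, which gives the first and third relations in \eqref{cartan}. In $\CG$ we have
\[
\partial\sigma[x]=\exp x-e,\qquad g\,\sigma[y]\,g^{-1}=\sigma[\Ad_gy],\qquad\sigma[x]^2=0.
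\]
The last identity holds because the two simplices in \eqref{cube} coincide when $k=2$ and $x_1=x_2$. Rescale $x$ and $y$ by $\eps$, apply $\rho$, and take leading terms using \eqref{path}. The result is
\[
[\delta,i_x]=L_x,\qquad\rho(g)\,i_y\,\rho(g)^{-1}=i_{\Ad_gy},\qquad i_x^2=0.
\]
Differentiating the second equation in $g$ and polarizing the third gives the remaining relations. A linear map that intertwines two modules also intertwines their derivatives.
\end{proof}

\subsection{Integration}

Given a representation of $\Tg$ on $V$, let $R\colon G\to\GL(V)$ integrate $x\mapsto L_x$. Since $G$ is generated by exponentials, \eqref{cartan} implies that $R(g)$ is a chain map of degree zero and that
\begin{equation}\label{Ad}
R(g)\,i_x\,R(g)^{-1}=i_{\Ad_gx}.
\end{equation}
The $i_x$ anticommute, so the formula
\[
\Phi^{k}_g(gx_1,\dots,gx_k)=R(g)\,i_{x_1}\cdots i_{x_k}
\]
defines a $k$-form on $G$ with values in the vector space $\End^{-k}(V)$. We let a $k$-simplex act by
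\begin{equation}\label{integral}
\rho(\sigma)=\int_\sigma\Phi^k=\int_{\Delta_k}R(\sigma(t))\,i_{x_1(t)}\cdots i_{x_k(t)}\,dt,
\qquad x_j(t)=\sigma(t)^{-1}\frac{\partial\sigma}{\partial t_j}(t).
\end{equation}
In particular,
\begin{equation}\label{low}
\rho(g)=R(g),\qquad\rho(\sigma[x])=\int_0^1R(\exp tx)\,i_x\,dt.
\end{equation}

\begin{theorem}\label{int}
Formula \eqref{integral} defines a functor $\I\colon\Rep(\Tg)\to\Mod(\CG)$, which leaves complexes and linear maps unchanged.
\end{theorem}

\begin{proof}
Conditions (b), (c) and (d) hold for the integral of any differential form. A morphism of representations intertwines the $R(g)$ and the $i_x$, hence the integrals \eqref{integral}. Also $\rho(e)=\id$. It remains to check products and differentials.

The operator $\rho(\sigma\nu)$ is the integral of $\Phi^{r+s}$ over the map $(t,u)\mapsto\sigma(t)\nu(u)$ on $\Delta_r\times\Delta_s$. Put $g=\sigma(t)$ and $h=\nu(u)$, and let $gx_j$ and $hy_l$ be the partial derivatives of $\sigma$ and $\nu$. Those of the product are $gh\Ad_{h^{-1}}x_j$ and $ghy_l$. By \eqref{Ad}, the integrand is
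\[
R(gh)\,i_{\Ad_{h^{-1}}x_1}\cdots i_{\Ad_{h^{-1}}x_r}\,i_{y_1}\cdots i_{y_s}
=\bigl(R(g)\,i_{x_1}\cdots i_{x_r}\bigr)\bigl(R(h)\,i_{y_1}\cdots i_{y_s}\bigr).
\]
Fubini's theorem gives $\rho(\sigma\nu)=\rho(\sigma)\rho(\nu)$.

Now put $E(z)=\rho(\partial z)-[\delta,\rho(z)]$. Since $\rho$ is multiplicative,
\[
E(zw)=E(z)\rho(w)+(-1)^{|z|}\rho(z)E(w).
\]
We have $E(g)=0$ because $R(g)$ is a chain map. By \eqref{low},
\[
E(\sigma[x])=R(\exp x)-\id-\int_0^1R(\exp tx)\,L_x\,dt=0.
\]
So $E$ vanishes on every product $g\,\sigma[\eps x_1]\cdots\sigma[\eps x_k]$. By Stokes' theorem, $E$ is given on $k$-chains, $k\geq 1$, by integrating the form $\Psi=d\Phi^{k-1}-[\delta,\Phi^k]$, where $d$ acts on matrix entries. By \eqref{cube}, the integral of $\Psi$ over the product above is
\[
\eps^k\,\Psi_g(gx_1,\dots,gx_k)+O(\eps^{k+1}).
\]
Hence $\Psi=0$, and $E=0$.
\end{proof}

\subsection{The two functors are inverse}

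\begin{proposition}\label{riemann}
For every tame module $\rho$ and every simplex $\sigma$,
\[
\lim_{N\to\infty}\rho(S_N\sigma)=(\I\D\rho)(\sigma).
\]
\end{proposition}

\begin{proof}
The representation $R$ attached to $\D\rho$ is $g\mapsto\rho(g)$, since both have derivative $L$. This settles dimension zero. Let $\sigma$ have dimension $k\ge1$, extend it to a neighbourhood of $\Delta_k$, and let $F(t)$ be the integrand in \eqref{integral}.

Fix $p\in\Delta_k$, put $g=\sigma(p)$ and $x_j=x_j(p)$, and compare the two small cubes
\[
\theta_{p,\eps}(t)=\sigma(p+\eps t)\qquad\text{and}\qquad g\exp(\eps t_1x_1)\cdots\exp(\eps t_kx_k).
\]
After left translation by $g^{-1}$, each has a logarithm that is smooth in $(\eps,t)$ and vanishes at $\eps=0$. So each has the form $g\exp(\eps\alpha_\eps(t))$, and in both cases $\alpha_0(t)=\sum_jt_jx_j$. Apply \eqref{tame} to their $k!$ simplices. This gives
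\begin{equation}\label{one}
\rho(\theta_{p,\eps}\circ\chi_*)=O(\eps^k)
\end{equation}
and, by \eqref{cube} and \eqref{path},
\begin{equation}\label{all}
\rho(\square(\theta_{p,\eps}))=\rho(g)\,\rho(\sigma[\eps x_1])\cdots\rho(\sigma[\eps x_k])+O(\eps^{k+1})=\eps^kF(p)+O(\eps^{k+1}).
\end{equation}
By (c), the left sides of \eqref{one} and \eqref{all} are smooth in $(p,\eps)$ near the compact set $\Delta_k\times\{0\}$. Taylor's theorem therefore makes both estimates uniform in $p$.

Take $\eps=1/N$. For each of the $\binom Nk$ points $p\in\frac1N\ZZ^k$ with $1>p_1>\dots>p_k\ge0$, the whole cube $p+\frac1NI^k$ lies in $\Delta_k$ and contributes $\square(\theta_{p,\eps})$ to $S_N\sigma$. Only $N^k-k!\binom Nk=O(N^{k-1})$ simplices of $S_N\sigma$ lie outside these cubes. By \eqref{one} and \eqref{all},
\[
\rho(S_N\sigma)=N^{-k}\sum_pF(p)+O(1/N).
\]
The cubes fill $\Delta_k$ up to a set of volume $O(1/N)$, so the right side converges to $\int_{\Delta_k}F(t)\,dt$.
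\end{proof}

\begin{theorem}\label{main}
The functors $\D\colon\Mod(\CG)\to\Rep(\Tg)$ and $\I$ are inverse to each other and natural in $G$.
\end{theorem}

\begin{proof}
Differentiating \eqref{low} at $g=e$ and at $x=0$ returns $L$ and $i$, so $\D\I=\id$. Conversely, a module $\rho\in\Mod(\CG)$ is tame by Lemma \ref{small}, and $\rho(S_N\sigma)=\rho(\sigma)$ by Lemma \ref{subdivision}. Proposition \ref{riemann} then says that $\I\D\rho=\rho$. Neither functor changes linear maps.

For a homomorphism $f\colon G\to H$ we have $f(\exp x)=\exp(f_*x)$ and $f\circ\sigma[x]=\sigma[f_*x]$. So $\D$ commutes with pullback along $f$, and hence so does its inverse.
\end{proof}

\begin{remark}
The proof that $\I\D\rho=\rho$ used only (a), (b) and (c). Since $\I$ produces modules satisfying (d), that axiom follows from the other three.
\end{remark}

\begin{remark}
Simple connectivity was needed only for the existence of $R$. For any connected $G$, the same proof identifies $\Mod(\CG)$ with the representations of $\Tg$ whose underlying representation of $\g$ integrates to $G$. This recovers the extension of the theorem given in \cite{AA}.
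\end{remark}

\subsection{Tensor products}

\begin{example}\label{counter}
Let $\rho,\rho'\in\Mod(\CG)$ be nontrivial, meaning that they do not act through the counit. By Theorem \ref{main} and the relation $L_x=[\delta,i_x]$, the linear maps $i$ and $i'$ are nonzero. Choose $x$ outside both kernels. The $2$-simplex $\nu(t_1,t_2)=\exp(\eps(t_1+t_2)x)$ is thin, so only the middle term of $\Delta\nu$ contributes to its action on the tensor product:
\[
(\rho\otimes\rho')(\nu)=\rho(\sigma[\eps x])\otimes\rho'\bigl(\exp(\eps x)\,\sigma[\eps x]\bigr)=\eps^2\,i_x\otimes i'_x+O(\eps^3).
\]
This is nonzero for small $\eps\neq0$, so $\rho\otimes\rho'$ violates (b). Such modules exist already for $G=\RR$: take $V^0=V^{-1}=\RR$, $\delta=0$, $L=0$, and let $i_x\colon V^0\to V^{-1}$ be multiplication by $x$.
\end{example}

\begin{theorem}\label{monoidal}
For $\rho,\rho'\in\Mod(\CG)$, the module $\rho\otimes\rho'$ is tame and $\D(\rho\otimes\rho')=\D\rho\otimes\D\rho'$. The limit
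\[
(\rho\boxtimes\rho')(\sigma)=\lim_{N\to\infty}(\rho\otimes\rho')(S_N\sigma)
\]
exists and defines the unique object of $\Mod(\CG)$ with this derivative. With $\boxtimes$, the category $\Mod(\CG)$ is symmetric monoidal, and $\D$ and $\I$ are strict symmetric monoidal functors.
\end{theorem}

\begin{proof}
Conditions (a) and (c) are clear for $\rho\otimes\rho'$. Multiplying the expansions \eqref{tame} for the front $j$-face and the back $(k-j)$-face, and summing over $j$, shows that it is tame. Differentiating the action of
\[
\Delta(\exp x)=\exp x\otimes\exp x,\qquad\Delta\sigma[x]=e\otimes\sigma[x]+\sigma[x]\otimes\exp x
\]
at $x=0$ gives $\D(\rho\otimes\rho')=\D\rho\otimes\D\rho'$. By Proposition \ref{riemann}, the limit exists and
\[
\rho\boxtimes\rho'=\I(\D\rho\otimes\D\rho').
\]
Uniqueness follows from Theorem \ref{main}. The functor $\I$ sends the trivial representation on $\RR$ to the counit. Finally, the associativity, unit and symmetry maps of complexes are morphisms of representations, as are tensor products of morphisms. By Theorem \ref{int} they are also morphisms of modules.
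\end{proof}

Theorems \ref{main} and \ref{monoidal} together prove the theorem of the introduction.

\appendix
\section{Invariance under subdivision}\label{app}

The argument below is the textbook one for barycentric subdivision \cite[Proposition 2.21]{Hat}, applied to $S_N$.

\begin{lemma}\label{subdivision}
If a chain map $\rho\colon\CG\to\End(V)$ vanishes on thin simplices, then $\rho\circ S_N=\rho$.
\end{lemma}

\begin{proof}
The vertices of each $a_{p,\chi}$ increase in the coordinatewise order. Adjacent simplices therefore parametrize their common face in the same way, and interior faces cancel in $\partial S_N\sigma$. The face inclusions $\Delta_{k-1}\to\Delta_k$ insert a leading $1$, repeat a coordinate, or append a $0$. They preserve the order and identify the subdivision of $\Delta_{k-1}$ with that of the facet. Hence $\partial S_N=S_N\partial$.

We construct affine $(k+1)$-chains $\tau_k$ in $\Delta_k$ such that the operator $T\sigma=\sigma_*\tau_k$ satisfies
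\[
\id-S_N=\partial T+T\partial.
\]
Take $\tau_0=0$. For $k\ge1$, let $\iota$ be the identity simplex of $\Delta_k$. By induction, the affine chain $z=\iota-S_N\iota-T\partial\iota$ has boundary $T\partial\partial\iota=0$. Let $\tau_k$ be the cone on $z$ from a vertex. Then $\partial\tau_k=z$, as required.

Every $(k+1)$-simplex of $T\sigma$ factors through $\Delta_k$, and every $k$-simplex of $T\partial\sigma$ factors through $\Delta_{k-1}$. All of them are thin, so
\[
\rho(\sigma)-\rho(S_N\sigma)=[\delta,\rho(T\sigma)]+\rho(T\partial\sigma)=0.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} C.~Arias Abad, \emph{Singular chains on Lie groups and the Cartan relations I}, arXiv:1908.10460.

\bibitem{AQ} C.~Arias Abad and A.~Quintero V\'elez, \emph{Singular chains on Lie groups and the Cartan relations II}, arXiv:2007.07934.

\bibitem{CS} J.~Cheeger and J.~Simons, \emph{Differential characters and geometric invariants}, in Geometry and Topology, Lecture Notes in Math.\ 1167, Springer, 1985.

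\bibitem{EG} H.~Edelsbrunner and D.~R.~Grayson, \emph{Edgewise subdivision of a simplex}, Discrete Comput.\ Geom.\ 24 (2000), 707--719.

\bibitem{EM} S.~Eilenberg and J.~C.~Moore, \emph{Homology and fibrations I}, Comment.\ Math.\ Helv.\ 40 (1966), 199--236.

\bibitem{Fr} H.~Freudenthal, \emph{Simplizialzerlegungen von beschr\"ankter Flachheit}, Ann.\ of Math.\ 43 (1942), 580--582.

\bibitem{Hat} A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{Ker} M.~Kervaire, \emph{Extension d'un th\'eor\`eme de G.~de Rham et expression de l'invariant de Hopf par une int\'egrale}, C.~R.\ Acad.\ Sci.\ Paris 237 (1953), 1486--1488.

\bibitem{Kock} A.~Kock, \emph{Synthetic Geometry of Manifolds}, Cambridge Tracts in Mathematics 180, Cambridge University Press, 2010.

\bibitem{L1} J.~Lackman, \emph{A groupoid approach to the Riemann integral (and path integral quantization of the Poisson sigma model)}, arXiv:2309.05640.

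\bibitem{L2} J.~Lackman, \emph{A geometric definition of the integral and applications}, arXiv:2601.05228.

\bibitem{SW} U.~Schreiber and K.~Waldorf, \emph{Smooth functors vs.\ differential forms}, arXiv:0802.0663.

\end{thebibliography}

\end{document}
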